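\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1in, bottom=0.8in, left=0.8in, right=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{DP-3-colorability of planar graphs without cycles of length 4, 5 or 7,\\ and weak 2-degeneracy without cycles of length 4, 7 or 9}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that planar graphs without cycles of length 4, 5 or 7 are DP-3-colorable. In particular, planar graphs without cycles of length from 4 to 7 are 3-choosable. We also show that planar graphs without cycles of length 4, 7 or 9, which were known to be DP-3-colorable, are weakly 2-degenerate.
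\end{abstract}

\section{Introduction}
All graphs are finite, and they are simple unless we call them multigraphs. Two distinct cycles, or two distinct faces, are \emph{adjacent} if they have an edge in common.

Erd\H{o}s asked for the least $k$ such that planar graphs without cycles of length from 4 to $k$ are 3-colorable (see \cite{Bor}). The answer is 6 or 7: the upper bound is due to Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS}, and the lower bound comes from the counterexample to Steinberg's conjecture \cite{CA}. The upper bound was later extended to planar graphs without cycles of length 4, 5 or 7 \cite{BGMR}, and to planar graphs without adjacent cycles of length at most 7 \cite{BMR}.

Less is known for list coloring. Voigt \cite{Voigt} showed that $k=5$ does not suffice for 3-choosability. Dvo\v{r}\'ak and Postle \cite{DP} introduced DP-coloring in order to show that $k=8$ does, and Liu and Li \cite{LL} extended this to planar graphs without adjacent cycles of length at most 8. For DP-3-colorability itself, several sets of four forbidden lengths are sufficient (see for instance \cite{LLRYY}). Kang, Jin and Zhu \cite{KJZ} gave the first sufficient set of three lengths, $\{4,7,9\}$, and the same authors then added $\{4,6,8\}$ \cite{JKZ}. To our knowledge, the case $k=7$ has remained open for both list coloring and DP-coloring.

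Our first result replaces the length 9 in the theorem of \cite{KJZ} by 5, and thereby settles this case.

\begin{theorem}\label{thm457}
Every planar graph without cycles of length 4, 5 or 7 is DP-3-colorable.
\end{theorem}

\begin{corollary}\label{cor47}
Every planar graph without cycles of length from 4 to 7 is DP-3-colorable, and hence 3-choosable.
\end{corollary}

Lowering 7 to 6 in Corollary \ref{cor47} would solve the problem of Erd\H{o}s. Theorem \ref{thm457} is a special case of the next theorem, which also contains the coloring theorems of \cite{BMR}, \cite{LL} and \cite{JKZ} quoted above.

\begin{theorem}\label{thm-adj}
Let $G$ be a planar graph in which no cycle of length at most 4 is adjacent to a cycle of length at most 7, and no 5-cycle is adjacent to a cycle of length at most 6. Then $G$ is DP-3-colorable.
\end{theorem}

Our second result keeps the hypothesis of \cite{KJZ} and strengthens the conclusion. Bernshteyn and Lee \cite{BL} introduced weak degeneracy, and proved that weakly 2-degenerate graphs are DP-3-colorable, and even DP-3-paintable.

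\begin{theorem}\label{thm479}
Every planar graph without cycles of length 4, 7 or 9 is weakly 2-degenerate.
\end{theorem}

Liu, Wang and Yang \cite{LWY} proved this under the extra assumption that no 5-cycle meets a triangle in exactly one edge and its ends. The word ``weakly'' is needed, as the truncated dodecahedron shows. The length 7 cannot be dropped from Theorem \ref{thm457} \cite{CA,Voigt} or from Theorem \ref{thm479} (Proposition \ref{prop49}). We have not been able to decide whether forbidding only the lengths 4 and 7 suffices for DP-3-colorability.

Theorem \ref{thm-adj} is derived from a theorem on sparse graphs that does not involve planarity. Its proof uses the potential method of Kostochka and Yancey \cite{KY}, which was applied to planar graphs in \cite{BKLY} and to DP-coloring in \cite{BCKX}. Potentials with a term for triangles have been used before, for example in \cite{MS}, to show that critical graphs with few triangles are dense. Our term has the opposite sign: it makes each triangle cheaper than three edges. The identification of vertices in DP-coloring comes from \cite{DP}, and our uncrossing of the sets that obstruct an identification resembles Laman's argument in rigidity theory \cite{Laman}. The proof of Theorem \ref{thm479} combines discharging with Gallai's way of counting vertices of small degree \cite{Gallai}, and uses the special subgraphs of \cite{KJZ}.

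\section{Signatures, potentials, and other notations}

We describe DP-3-colorings by permutations, as in \cite{KJZ}.

\begin{definition}
A \emph{signature} of a loopless multigraph $G$ assigns to each edge $uv$ a bijection between the colors $1,2,3$ at $u$ and the colors $1,2,3$ at $v$. Two colors that correspond under this bijection \emph{forbid} each other. A \emph{coloring} gives each vertex a color so that no edge joins two colors that forbid each other. The multigraph is \emph{DP-3-colorable} if it has a coloring for every signature.
\end{definition}

Renaming the colors at a vertex does not affect colorability.

\begin{definition}
A \emph{marked graph} $(G,z,\mathcal T)$ consists of a loopless multigraph $G$, a vertex $z$, and a family $\mathcal T$ of pairwise edge-disjoint 3-cycles of $G$. The \emph{potential} of a set $X\subseteq V(G)$ is
\[\rho(X)=3|X|-2e(X)+t(X),\]
where $e(X)$ and $t(X)$ count the edges and the members of $\mathcal T$ that lie in $G[X]$. The marked graph is \emph{sparse} if $\rho(X)\ge3$ for every nonempty $X$ with $z\notin X$, and $\rho(X)\ge 2$ for every $X$ with $z\in X$.
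\end{definition}

In a marked graph, the word \emph{triangle} refers only to members of $\mathcal T$. An edge in no triangle is a \emph{link}. Links and triangles are called \emph{pieces}. The \emph{cost} of a link is 2 and the cost of a triangle is 5. A set $X$ with $z\notin X$ is \emph{closed} if no triangle avoiding $z$ has exactly two vertices in $X$. Observe that if a triangle has exactly two vertices in a set, then adding its third vertex does not increase the potential.

For any two sets $X$ and $Y$,
\begin{equation}\label{eq-sub}
\rho(X\cup Y)+\rho(X\cap Y)=\rho(X)+\rho(Y)-\delta(X,Y).
\end{equation}
Here $\delta(X,Y)$ is twice the number of edges between $X\setminus Y$ and $Y\setminus X$, minus the number of triangles contained in $X\cup Y$ but in neither $X$ nor $Y$. Each of these triangles uses one of these edges. Hence $\delta(X,Y)\ge0$, with equality only if there is no such edge. Moreover, $\delta(X,Y)\ge2$ if $X$ and $Y$ are closed but $X\cup Y$ is not.

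\begin{definition}[\cite{BL}]
Suppose that each vertex of a graph has a nonnegative integer value. The operation $\mathrm{Delete}(u)$ removes $u$ and lowers the value of each neighbor of $u$ by 1. If $w$ is a neighbor of $u$ whose value is smaller than that of $u$, then $\mathrm{DelSave}(u,w)$ does the same, except that the value of $w$ does not change. An operation is \emph{legal} if no value becomes negative. A graph is \emph{weakly 2-degenerate} if, starting with all values equal to 2, all its vertices can be removed by legal operations.
\end{definition}

We write $d(v)$ for the degree of a vertex and $d(f)$ for the length of a face. A $k$-vertex has degree $k$, and a $k$-face has length $k$.

\section{The proof of Theorems \ref{thm457} and \ref{thm-adj}}

We first note that Theorem \ref{thm-adj} applies to a graph without cycles of length 4, 5 or 7. Two adjacent 3-cycles give a 4-cycle. A 3-cycle adjacent to a 6-cycle gives a 7-cycle or a chord of the 6-cycle, and such a chord gives a 4- or 5-cycle. So Theorem \ref{thm457} follows from Theorem \ref{thm-adj}. The latter also applies to a graph without cycles of length 4, 6 or 8, because the union of two adjacent odd cycles of total length at most 10 contains an even cycle of length at most 8.

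The main work is to prove the following statement.

\begin{theorem}\label{thm-sparse}
Let $(G,z,\mathcal T)$ be a sparse marked graph. For every signature, every coloring of $z$ extends to a coloring of $G$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-adj}, assuming Theorem \ref{thm-sparse}]
Let $G$ be a plane counterexample with as few vertices as possible, and fix a signature for which it has no coloring. Then $G$ has minimum degree at least 3. Its 3-cycles are pairwise edge-disjoint, and we take all of them as triangles. For a subgraph $H$ with $n$ vertices, $m$ edges and $t$ triangles, put $\rho(H)=3n-2m+t$. Call a nonempty subgraph $H$ \emph{dense} if $\rho(H)\le2$. For connected $H$, the quantity $\rho(H)-3$ is additive over blocks. Hence every dense graph has a dense block, and this block is 2-connected.

Theorem \ref{thm-sparse}, applied to $G$ with an isolated vertex $z$ added, shows that $G$ has a dense subgraph. Choose a 2-connected dense subgraph $H$ so that the closed disc $\Delta$ bounded by its outer cycle is minimal under inclusion and, subject to this, $H$ has as many edges as possible.

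We claim that every bounded face $f$ of $H$ is a face of $G$. Adding a chord to $H$, or a new vertex with two edges, does not increase $\rho(H)$. So $f$ contains no edge of $G$ with both ends in $H$, and each vertex in $f$ has at most one neighbor in $H$. Suppose that the set $Y$ of vertices in $f$ is nonempty, and color $G-Y$. Form $G'$ from $G[Y]$ by adding a vertex $z$ and replacing each edge from $Y$ to $H$ by an edge to $z$. As triangles of $G'$, take the images of the triangles of $G$ that meet $Y$. Color $z$, and choose the bijections at $z$ so that each new edge forbids the same color as the edge it replaces. This coloring of $z$ does not extend. By Theorem \ref{thm-sparse}, $G'$ has a 2-connected dense subgraph $B'$. Let $B$ be formed by the corresponding edges of $G$.

If $B$ has at most one vertex in $H$, then $B$ is 2-connected and dense, and its disc is properly contained in $\Delta$. Otherwise $H\cup B$ is 2-connected, has disc $\Delta$, and satisfies $\rho(H\cup B)=\rho(H)+\rho(B')-3\le1$. Both conclusions contradict the choice of $H$, so the claim holds. In particular, every vertex of $H$ that is not on the outer cycle has degree at least 3 in $H$.

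From now on degrees are taken in $H$. Give each vertex $v$ the charge $d(v)-1$ if it is on the outer cycle, and $d(v)-2$ otherwise. Give each bounded face $f$ the charge $d(f)-8$, with 2 added if $d(f)=3$. There are $m-n+1$ bounded faces, so the total charge is at most
\[(2m-2n)+2m-8(m-n+1)+2t=2\rho(H)-8<0.\]
Now let each bounded face of length $3,4,5,6,7$ take $1,1,\frac35,\frac13,\frac17$, respectively, from each of its vertices. Then no face has negative charge.

A vertex $v$ on the outer cycle pays at most 1 to each of $d(v)-1$ faces. Let $v$ be any other vertex. By hypothesis, two consecutive faces at $v$ take at most 1 together. So $v$ pays at most $d(v)/2$, which is at most $d(v)-2$ when $d(v)\ge4$. If $d(v)=3$, then the three faces at $v$ are pairwise adjacent. According as the shortest has length at most 4, exactly 5, or at least 6, they take at most $1$, $\frac35+\frac27$, or $3\cdot\frac13$. Thus all final charges are nonnegative, a contradiction.
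\end{proof}

For the rest of this section, $(G,z,\mathcal T)$ is a counterexample to Theorem \ref{thm-sparse} with as few vertices as possible. We fix a signature and a color of $z$ that does not extend. Put $V=V(G)$ and $V^*=V\setminus\{z\}$. Sparsity allows at most two edges between two vertices, so $|V|\ge3$.

Call the counterexample \emph{rigid} if $\rho(V^*)=3$. In that case $\rho(V)\ge2$ gives $d(z)\le2$. Remove from $\mathcal T$ the triangle at $z$, if there is one, and add links at $z$ until $d(z)=2$. The result is still a sparse counterexample. If both links at $z$ had the same other end $u$, we could color $u$ and apply minimality to $G-z$, with $u$ in the role of $z$. We may therefore assume that \emph{in the rigid case the pieces at $z$ are two links $zu$ and $zv$ with $u\ne v$.}

\subsection{Structural properties}

\begin{lemma}\label{lem-two}
Let $S$ be a nonempty proper subset of $V^*$. For any $s_1,s_2\in S$, possibly equal, and any colors $i_1,i_2$, there is a coloring $\phi$ of $G[S]$ with $\phi(s_1)\ne i_1$ and $\phi(s_2)\ne i_2$. Consequently, at least three edges leave $S$.
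\end{lemma}

\begin{proof}
Add to $G[S]$ a new vertex $z$ with links to $s_1$ and $s_2$. The result is sparse and smaller than $G$, which gives the first statement. If at most two edges left $S$, we could color $G-S$ by minimality and then extend the coloring to $S$.
\end{proof}

\begin{lemma}\label{lem-gap}
If $\{z\}\subsetneq X\subsetneq V$, then $\rho(X)\ge4$.
\end{lemma}

\begin{proof}
Suppose not, and take such a set $X$ that is maximal with $\rho(X)\le3$. Suppose that a triangle has exactly two vertices in $X$, and let $w$ be its third vertex. By maximality, $X\cup\{w\}=V$. Since $d(w)\ge3$, we get $\rho(V)\le\rho(X)-2\le1$, which is impossible. So there is no such triangle.

Delete the edges inside $X$, contract $X$ to $z$, and keep the triangles that are not contained in $X$. For $Y\subseteq V\setminus X$, the new potential of $Y\cup\{z\}$ is $\rho(X\cup Y)-\rho(X)+3\ge2$, and the potential of $Y$ is unchanged. So the contracted graph is sparse. Color $G[X]$ by minimality. Choose the bijections at $z$ in the contracted graph so that each edge forbids the same color as it does in $G$. By minimality the coloring extends, a contradiction.
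\end{proof}

In the rigid case, applying Lemma \ref{lem-gap} to $X\cup\{z\}$ gives
\begin{equation}\label{eq-uv}
\rho(X)\ge5\quad\text{whenever } \{u,v\}\subseteq X\subsetneq V^*.
\end{equation}

Partition $V^*$ into closed proper subsets of potential 3, using as few parts as possible. Such partitions exist, since we may use singletons. The parts are called \emph{cores}. A set is \emph{full} if it is closed and is a nonempty union of cores. By the choice of the partition,
\begin{equation}\label{eq-full}
\rho(X)\ge4\quad\text{for every full set $X$ that is neither a core nor $V^*$.}
\end{equation}

No triangle has exactly two vertices in a core $S$. For triangles avoiding $z$ this holds because $S$ is closed, and a triangle containing $z$ would give $\rho(S\cup\{z\})\le3$, against Lemma \ref{lem-gap}. A piece that is not contained in a core is an \emph{outer piece}; it meets each core in at most one vertex. By Lemma \ref{lem-two}, each core meets at least three outer pieces, or exactly two triangles, or exactly one triangle and one link. In the last case the core is \emph{low}.

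A \emph{roof} is an outer triangle that meets at least two low cores. For each roof we fix a labelling $abc$ such that $a$ and $b$ lie in low cores $A$ and $B$. Let $a'\notin A$ and $b'\notin B$ be the far ends of the outer links at $A$ and $B$. Neither lies in $A\cup B$, since otherwise $\rho(A\cup B)\le2$. If $X\subseteq V\setminus(A\cup B)$ contains $a'$ and $c$, then
\begin{equation}\label{eq-lift}
\rho(X\cup A\cup B)=\begin{cases}\rho(X)-1,&\text{if } b'\notin X;\\ \rho(X)-3,&\text{if } b'\in X.\end{cases}
\end{equation}

\begin{lemma}\label{lem-roof}
For each roof there are full sets $X$ and $X'$, disjoint from $A\cup B$ and of potential at most 5, such that $c\in X\cap X'$, $a'\in X\setminus X'$ and $b'\in X'\setminus X$. In particular, no roof contains $z$.
\end{lemma}

\begin{proof}
Call a set $X\subseteq V\setminus(A\cup B)$ containing $a'$ and $c$ an \emph{obstruction} if either $z\notin X$ and $\rho(X)\le5$, or $z\in X$ and $\rho(X)\le4$. Suppose that there is no obstruction. Then $a'$ and $c$ are distinct and nonadjacent. Identifying them in $G-(A\cup B)$ gives a sparse marked graph, because it lowers by 3 the potential of each set containing both.

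Say that a color $i$ of $a$ \emph{clashes} with a color $j$ of $a'$ if no coloring of $G[A]$ gives $a$ the color $i$ and is compatible with $j$ along the link. By Lemma \ref{lem-two}, $G[A]$ has a coloring with any prescribed color at $a$, so each $i$ clashes with at most one $j$. By the same lemma, the colorings compatible with a given $j$ use at least two colors at $a$, so each $j$ clashes with at most one $i$. The same holds for $b$ and $b'$.

Rename the colors at $a'$ so that, for every $j$, the only color of $a$ that can clash with $j$ is the one forbidden by the color $j$ at $c$. By minimality, $G-(A\cup B)$ has a coloring in which $a'$ and $c$ have the same color. Choose a color for $b$ that is not forbidden by $c$ and does not clash with the color of $b'$. Then choose a color for $a$ that is forbidden by neither $b$ nor $c$. It does not clash with the color of $a'$. So the coloring extends to $A$ and $B$, a contradiction.

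Hence an obstruction $X$ exists. By \eqref{eq-lift} and sparsity, no obstruction contains $b'$. Thus $X\cup A\cup B\ne V$, and \eqref{eq-lift} and Lemma \ref{lem-gap} give $z\notin X$. By \eqref{eq-sub}, adding a core that meets $X$ does not increase $\rho(X)$. Neither does completing a triangle that avoids $z$ and has two vertices in $X$. These steps add no vertex of $A\cup B$, so a maximal obstruction is full. The set $X'$ is obtained by symmetry.
\end{proof}

Fix such sets $X$ and $X'$ for each roof, and let $C$ be the core containing $c$. Put $H=X\cup A\cup B$ and $H'=X'\cup A\cup B$. These are full proper subsets of $V^*$, and their potentials are at most 4. The roof is \emph{simple} if $X\cap X'=C$.

\begin{lemma}\label{lem-simple}
If a roof is simple, then $C$ meets at least three outer pieces. If it is not simple, then the counterexample is rigid, $H\cup H'=V^*$, and no edge joins $H\setminus H'$ to $H'\setminus H$.
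\end{lemma}

\begin{proof}
Suppose that $X\cap X'=C$. Then $a'\notin C$, so $X\setminus C$ is nonempty. As $\rho(X)<6$, some edge joins $C$ to $X\setminus C$. Likewise some edge joins $C$ to $X'\setminus C$. Neither edge is in the roof. They are not in a common triangle either, since such a triangle would avoid $z$ and so lie in both closed sets $X$ and $X'$. This gives three outer pieces at $C$.

If $X\cap X'\ne C$, then $\rho(X\cap X')\ge4$ by \eqref{eq-full}. By \eqref{eq-sub} and \eqref{eq-lift},
\[3\le\rho(H\cup H')=\rho(X\cup X')-3\le3-\delta(X,X').\]
So $\delta(X,X')=0$, and $H\cup H'$ is a full set of potential 3. It equals $V^*$ by \eqref{eq-full}, and the remaining statements follow.
\end{proof}

\subsection{Discharging in $G$}

The cores send charge to the outer pieces that they meet, as follows.
\begin{enumerate}[R1.]
\setlength{\itemsep}{0pt}
\item A core that meets at least three outer pieces sends 1 to each.
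\item A core that meets exactly two outer pieces, both triangles, sends $\frac32$ to each.
\item A low core sends 2 to its triangle and 1 to its link.
\end{enumerate}
Every core sends at least 3, which is its potential. The \emph{deficit} of an outer piece is its cost minus the charge it receives. A triangle receives more than 5 only if it is a roof whose core $C$ meets exactly two outer pieces. So, by Lemma \ref{lem-simple}, only roofs that are not simple can have negative deficit.

\begin{claim}
The counterexample is rigid.
\end{claim}

\begin{proof}
Otherwise every roof is simple, and no deficit is negative. The potential $\rho(V)$ equals 3, plus 3 for each core, minus the total cost of the outer pieces. So $\rho(V)$ is at most 3 minus the sum of the deficits. A link at $z$ has deficit 1. A triangle at $z$ is not a roof, so it has deficit at least $\frac32$. Since $\rho(V)\ge2$, we get $d(z)\le1$ and $\rho(V)\le3-d(z)$. Then $\rho(V^*)=\rho(V)-3+2d(z)\le1$, a contradiction.
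\end{proof}

Let $W$ be the core containing $v$. By \eqref{eq-uv}, $u\notin W$. Hence we can choose a maximal full set $Z$ with $v\in Z$, $u\notin Z$ and $\rho(Z)\le4$. Put $P=V^*\setminus Z$.

\begin{claim}\label{claim-Z}
Every roof that is not simple is contained in $Z$.
\end{claim}

\begin{proof}
For such a roof, $H\cup H'=V^*$, and by \eqref{eq-uv} neither $H$ nor $H'$ contains both $u$ and $v$. By symmetry, let $u\in H\setminus H'$ and $W\subseteq H'\setminus H$. Then $Z\ne W$, since $H'$ properly contains $W$ and $Z$ is maximal. As $\rho(Z)<6$, some edge joins $W$ to a vertex of $Z\setminus W$, and this vertex lies in $H'$ by Lemma \ref{lem-simple}. Therefore $\rho(Z\cap H')\ge4$ by \eqref{eq-full}, and
\[3\le\rho(Z\cup H')\le4-\delta(Z,H').\]
Thus $\delta(Z,H')\le1$, so $Z\cup H'$ is full. It avoids $u$, and the maximality of $Z$ gives $H'\subseteq Z$.
\end{proof}

Call a piece \emph{crossing} if it meets both $P$ and $Z$. Since $Z$ is closed, a crossing piece has exactly one vertex in $Z$. Let $p$ and $q$ be the numbers of crossing links and crossing triangles. Let $\beta\ge p+q$ be the charge that the crossing pieces receive from cores in $Z$. Let $D$ be the total deficit of the outer pieces of $G-z$ that meet $P$. By Claim \ref{claim-Z}, each term of $D$ is nonnegative.

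The difference $\rho(V^*)-\rho(Z)$ equals three times the number of cores in $P$, minus the total cost of these pieces. The cores in $P$ send charge only to these pieces and to the link $zu$, which receives 1. Hence $3-\rho(Z)\le1-\beta-D$, that is,
\begin{equation}\label{eq-beta}
p+q+D\le\beta+D\le\rho(Z)-2\le2.
\end{equation}
On the other hand,
\begin{equation}\label{eq-P}
3\le\rho(P)=3-\rho(Z)+2p+3q.
\end{equation}

\begin{claim}
There is no crossing triangle.
\end{claim}

\begin{proof}
Let $T$ be a crossing triangle. If $p+q=1$, then $\rho(Z)=3$ by \eqref{eq-P}. So, whether $p+q$ is 1 or 2, \eqref{eq-beta} gives $\beta=p+q$ and $D=0$. Thus $T$ receives 5 in all, of which 1 comes from $Z$. It follows that $T$ is a roof with $A\cup B\subseteq P$ and $c\in Z$. It is simple by Claim \ref{claim-Z}.

Suppose that $a'\in Z$. Then the link at $A$ is the only other crossing piece, so $b'\in P$. The set $X'$ meets both $P$ and $Z$, but contains no edge between them. This gives $\rho(X')\ge6$, a contradiction. So $a'\in P$, and similarly $b'\in P$. Now each of $X$ and $X'$ contains an edge between $P$ and $Z$. Being closed, both sets contain the unique crossing piece other than $T$. Then $X\cap X'$ meets $P$, although $T$ is simple.
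\end{proof}

With $q=0$, \eqref{eq-beta} and \eqref{eq-P} give $p=2$, $\rho(Z)=4$ and $\rho(P)=3$. The edges leaving $P$ are $zu$ and two links $sx$ and $s'y$, where $s,s'\in P$ and $x,y\in Z$. Consider the colorings of $G[P]$ that are compatible with the color of $z$. By Lemma \ref{lem-two}, they use at least two colors at $s$ and at least two colors at $s'$. Hence two of them, $\phi_1$ and $\phi_2$, differ both at $s$ and at $s'$. Some color of $x$ forbids neither $\phi_1(s)$ nor $\phi_2(s)$. Rename the colors at $x$ so that this is the color of $z$.

Suppose that $\{x,z\}\subseteq Y\subseteq V\setminus P$ and $\rho(Y)\le4$. If $y\in Y$, then $\rho(Y\cup P)\le1$, against sparsity. If $y\notin Y$, then $\rho(Y\cup P)\le3$, against Lemma \ref{lem-gap}. So there is no such $Y$, and identifying $x$ with $z$ in $G-P$ gives a sparse marked graph. By minimality, $G-P$ has a coloring in which $x$ has the color of $z$. One of $\phi_1,\phi_2$ is compatible with the color of $y$, and it completes a coloring of $G$. This contradiction proves Theorem \ref{thm-sparse}.

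\section{The proof of Theorem \ref{thm479}}

Let $G$ be a counterexample with as few vertices as possible. Suppose that $S$ is a nonempty set in which every vertex has at most two neighbors outside $S$. The operations that remove $G-S$ are then legal in $G$, and they leave the value $2-|N(x)\setminus S|$ at each $x\in S$. So $S$ cannot be removed with these values. In particular, $G$ has minimum degree at least 3.

\subsection{Structural properties}

The first lemma also follows from the Brooks-type theorem in \cite{BL}.

\begin{lemma}\label{lem-theta}
Distinct cycles of $G$ that consist of 3-vertices are vertex-disjoint.
\end{lemma}

\begin{proof}
Otherwise two such cycles share an edge, and their union contains three internally disjoint paths between two vertices. Let $v$ be one of these two vertices. Then $N(v)$ lies in a connected set $K$ of 3-vertices with $v\notin K$. Take $K$ minimal, so that every vertex of $K$ that is not a cut vertex of $G[K]$ is adjacent to $v$. A 2-connected end-block of $G[K]$ would contain a path of length 2 whose ends are not cut vertices, and this path would form a 4-cycle with $v$. Hence $G[K]$ has a vertex $y$ of degree 1, and $y$ is adjacent to $v$.

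Take $S=K\cup\{v\}$. After $G-S$ is removed, $v$ has value 2 and $y$ has value 1. Apply $\mathrm{DelSave}(v,y)$, and then delete the vertices of $K$ in order of nonincreasing distance from $y$ in $G[K]$. Each vertex other than $y$ is deleted before one of its neighbors, and $y$ loses nothing to $v$. So all operations are legal, a contradiction.
\end{proof}

Let $B$ be an end-block of a component of $G$. Let $r$ be its cut vertex, or any of its vertices if it has none, and draw $B$ with $r$ on the outer face. If some 3-cycle of $B$ has a vertex in its interior, choose one with minimal interior, let $H$ consist of this cycle and its interior, and let $R$ be the vertex set of the cycle. Otherwise let $H=B$ and $R=\{r\}$.

In both cases $H$ is 2-connected, every 3-cycle of $H$ bounds a face, and the vertices outside $R$ have the same degree in $H$ as in $G$. Also, $H$ has at most one 2-vertex. From now on we work in $H$.

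A 3-vertex outside $R$ is \emph{low}, and all other vertices are \emph{high}. Let $L$ be the subgraph induced by the low vertices. Its cycles are called \emph{light}; they are pairwise disjoint by Lemma \ref{lem-theta}. A face is \emph{large} if it has length at least 10 or is incident with a 2-vertex. The terms 3-face, 5-face, 6-face and 8-face are reserved for faces that are not large. Two such faces never share two consecutive edges. A face is \emph{wide} if it is large or is an 8-face.

\begin{lemma}\label{lem-faces}
The following statements hold.
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item Every face adjacent to a 3-face is large or is a 5-face.
\item No 5-face is adjacent to a 6-face, and no 3-vertex is incident with three 5-faces.
\item A 5-face adjacent to a 3-face is adjacent to no other 3-face and to no 5-face. A 3-face is adjacent to at most one 5-face.
\end{enumerate}
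\end{lemma}

\begin{proof}
Let $x_1\ldots x_k$ be a cycle with $k\le8$. If $x_j$ is adjacent to both $x_1$ and $x_2$, and $4\le j\le k-1$, then there is a 4-cycle. So if a 3-face is adjacent to a face $f$ that is not large, its third vertex is not on $f$. This yields a cycle of length $d(f)+1$, and (1) follows.

Neither 5-faces nor 6-faces have chords, since a chord gives a 4-cycle, or a facial 3-cycle and hence a 2-vertex on the face. Let a 5-face share an edge $ab$ with a 5- or 6-face. Any further common vertex is adjacent to neither $a$ nor $b$. It is therefore at distance 2 from one of them along both faces, which gives a 4-cycle. So the faces have only $a$ and $b$ in common, and each configuration in (2) would give a 9-cycle.

Two 3-faces adjacent to a 5-face give a 7-cycle or a 4-cycle. Two adjacent 5-faces are bounded by an 8-cycle, and a 3-face on one of its edges gives a cycle of length 9, 7 or 4. Finally, suppose that a 3-face $abc$ has 5-faces on $ab$ and $ac$. We have just seen that they are not adjacent. A common vertex other than $a$ would be at distance 2 from $a$ along both, giving a 4-cycle. So they meet only in $a$, and with $bc$ they give a 9-cycle.
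\end{proof}

Following \cite{KJZ}, a \emph{special subgraph} is the union of a 5-face $[v_2v_3v_4v_5v_6]$ and a 3-face $[v_2v_1v_6]$, and these two faces are \emph{special}. Its labelling is determined up to reflection. A \emph{unit} is a special subgraph or a non-special 3-face.

By Lemma \ref{lem-faces}, units are edge-disjoint. The faces that border a unit are wide, and those that border its 3-face are large. A low vertex in no unit is \emph{plain}. A low vertex of a unit, other than $v_2$ and $v_6$, has exactly one edge outside the unit, called its \emph{outer edge}. Both faces at an outer edge are wide.

Let $N$ be the set of low vertices on non-special 3-faces that have at least two low vertices.

\begin{lemma}\label{lem-request}
We can assign distinct edges, called \emph{request edges}, to the light non-special 3-faces, and name one end of each request edge its \emph{payer}, so that the following hold.
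\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item Each request edge lies between two large faces and on no light cycle, and its payer is not in $N$.
\item A connected subgraph of $L$ without request edges contains the payer of at most one request edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a root in each component of $L$. Let $Q$ be a component of $H[N]$ containing $k\ge1$ light 3-faces. Suppose that a light cycle $C$ uses the outer edge of a vertex of $Q$. Then $C$ avoids the light 3-faces, so each vertex of $Q$ on $C$ has a high neighbor and has its other two neighbors on $C$. By connectivity, $C$ contains all of $Q$, which is impossible.

Consequently, contracting the low vertices of each 3-face turns $Q$ into a tree. Of its nodes, $k$ have three outer edges and the others have two. So exactly $k+2$ outer edges leave $Q$. Each ends at a high vertex or is a cut edge of $L$, and at most one of them separates $Q$ from the root. Take $k$ of the others as request edges, and let their ends outside $Q$ be the payers. Then (1) holds.

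Let $K$ be as in (2). A request edge with payer in $K$ is a cut edge of $L$ that is incident with $K$ and separates $K$ from the root. There is at most one such edge.
\end{proof}

\subsection{Discharging in $H$}

Give each vertex $v$ the charge $40(d(v)-3)$ and each face $f$ the charge $20(d(f)-6)$. By Euler's formula, the total is $-240$. A unit holds the charge of its faces, which is $-60$ for a 3-face and $-80$ for a special subgraph. Light cycles and components of $L$ also hold charge, initially 0.

For a special subgraph, put $x=1$ if the bordering face at $v_3v_4$ is large and $x=0$ otherwise. Define $y$ in the same way for $v_4v_5$. The subgraph is \emph{poor} if $x=y=0$ and its high vertices are exactly $v_3$ and $v_5$. It is \emph{needy} if, up to reflection, $x=y=0$, its only high vertex is $v_3$, its vertex $v_1$ is a payer, and the outer edge of $v_4$ ends at the vertex $v_4$ of a poor subgraph. The first four rules are as follows.

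\begin{enumerate}[R1.]
\setlength{\itemsep}{0pt}
\item Each face $f$ sends $r(f)$ to each of its vertices. Here $r(f)=8$ for a large face, $r(f)=5$ for an 8-face, $r(f)=-4$ for a non-special 5-face, and $r(f)=0$ otherwise.
\item Each high vertex puts 6 into a common pot for each of its low neighbors, and each light cycle puts in 12. Each low vertex takes 6 from the pot, and each component of $L$ takes 12.
\item The payer of each request edge sends 6 to the corresponding 3-face. This payment is a \emph{request}.
\item A poor subgraph takes 3 from the far end of the outer edge of $v_4$. A needy subgraph takes $\frac32$ from the far end of the outer edge of $v_5$. These payments are \emph{tolls}. There is one exception: if an edge joins the vertices $v_4$ of two poor subgraphs, then it forms a component of $L$, and this component pays both tolls.
\end{enumerate}

The pot ends empty. Indeed, if $L$ has $n$ vertices, $c$ components and $c'$ cycles, then it has $n-c+c'$ edges, so $n+2c-2c'$ edges leave it.

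A toll of 3 is paid across an edge between two 8-faces, and a toll of $\frac32$ across an edge between an 8-face and a large face. No toll is paid across an edge of a light cycle. For a poor subgraph this is because $v_4$ has only one low neighbor. For a needy subgraph, a light cycle through the outer edge of $v_5$ would have to meet the light 3-face or pass through the vertex $v_4$ of the poor subgraph.

For a high vertex $v$ and an edge $e$ at $v$ between faces $f$ and $g$, let $m(v,e)$ be $10+\frac12(r(f)+r(g))$ minus all that $v$ pays across $e$ by R2--R4. After R1--R4, the charge of $v$ is $30(d(v)-4)+\sum_e m(v,e)$. The last rule is the following.

\begin{enumerate}[R1.]
\setcounter{enumi}{4}
\item Each high vertex $v$ sends $m(v,e)$ to the unit containing $e$, for every edge $e$ at $v$ that lies in a unit. Each low vertex of a unit sends all its charge to that unit.
\end{enumerate}

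\begin{claim}\label{claim-high}
The faces outside units and the high vertices have total final charge greater than $-240$.
\end{claim}

\begin{proof}
The 8-faces, 6-faces and non-special 5-faces end with 0. A large face $f$ ends with $12d(f)-120$, which is negative only if $f$ is incident with the 2-vertex. The lengths of the two faces at a 2-vertex sum to at least 9, because $H$ has no 4-cycle and is not a 3-cycle. So these two faces have at least $-132$ together.

Let $e$ be an edge in no unit, at a high vertex $v$. Then $m(v,e)\ge18-12$ if $v$ pays a request across $e$, and $m(v,e)\ge15-9$ if it pays a toll. Otherwise $m(v,e)\ge6-6$. So $v$ ends with at least $30(d(v)-4)$, which is nonnegative for $v\notin R$.

If $|R|=1$, the total is at least $-132-60$. If $|R|=3$ and there is no 2-vertex, it is at least $-90$. If $|R|=3$ and there is a 2-vertex, then both its neighbors are in $R$, and it ends with $-60+2\cdot18=-24$. The total is then at least $-132-24-60$.
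\end{proof}

\begin{claim}\label{claim-plain}
A plain vertex ends with at least 3. It ends with at least 12 if one of its edges lies on a light cycle and between two wide faces. A non-special 3-face ends with at least 0, and with 12 if it is light.
\end{claim}

\begin{proof}
Consider a plain vertex. If at most one of its faces is wide, then it pays no request or toll, and by Lemma \ref{lem-faces}(2) it has at least $6-4-4+5=3$. If exactly two are wide, then it has at least 12 before paying, and it pays only across the edge between them. It keeps at least 9, and it pays nothing if that edge is on a light cycle. If all three are wide and $0,1,2,3$ of them are large, then it keeps at least $21-9$, $24-6$, $27-9$, $30-18$, respectively.

A non-special 3-face receives 22 from each low vertex, or 16 if that vertex is a payer. It receives 16 from each high vertex, and another 12 for each edge with two high ends. So with $3,2,1,0$ low vertices it receives $66+6$, $44+16$, at least $48+12$, and $48+36$, respectively.
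\end{proof}

\begin{claim}\label{claim-special}
Let $S$ be a special subgraph.
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item If $S$ contains no light cycle, then its final charge is at least 6 times the number of its outer edges that lie on light cycles.
\item If $S$ contains a light cycle, then its final charge is at least 12.
\item If $v_3$ is the only high vertex of $S$ and $v_4v_5$ lies on a light cycle, then $S$ ends with at least $12+\frac{15}2+\frac92x+6y-6p$, where $p$ is the number of requests paid by vertices of $S$.
\end{enumerate}
\end{claim}

\begin{proof}
For $i\in\{3,4,5\}$, let $j$ be the number of large faces that border $S$ along its two edges at $v_i$. Apart from requests and tolls, the vertices send at least the following amounts to $S$.
\[
\begin{array}{c|ccc}
 & v_1 & v_2,\ v_6 & v_3,\ v_4,\ v_5\\ \hline
\text{low} & 22 & 14 & 16+3j\\
\text{high} & 16 & 37/2 & 13+3j/2
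\end{array}
\]
Each edge of $S$ with two high ends brings another 12. A low $v_1$ may pay a request. A low $v_3$, $v_4$ or $v_5$ may pay a toll of 3 if $j=0$, a toll of $\frac32$ if $j=1$, or a request if $j=2$. After all such payments, $v_1$ sends at least 16, and each of $v_3,v_4,v_5$ sends at least 13. So $S$ receives at least $16+28+39=83$. Note also that $j=1+x$ at $v_3$ if $v_2$ is low, and $j=1+y$ at $v_5$ if $v_6$ is low.

(1) A vertex whose outer edge is on a light cycle pays no request or toll. If it is $v_1$, it sends 6 more than the 16 counted above. If it is $v_4$, it sends at least 3 more, and we add the surplus $83-80$. If it is $v_3$, it sends at least 6 more when $v_2$ is low; when $v_2$ is high, $v_3$ and $v_2$ together send at least $3+\frac92$ more. The case of $v_5$ is symmetric.

(2) and (3) For (2) we must show that $S$ receives at least 92. By Lemma \ref{lem-theta}, the light cycle is the 5-face or the 3-face, and not both. Suppose that it is the 5-face. Then $v_1$ is high, and the table gives $98+6x+6y$. By Lemma \ref{lem-request}(2), at most one request is paid, and only if $x+y\ge1$. The tolls total at most $3+\frac32+\frac32$. So $S$ receives at least 92.

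Now suppose that the 3-face is light. At least one of $v_3,v_4,v_5$ is high. Up to reflection there are four cases.

Case 1: $v_4$ and at least one of $v_3,v_5$ are high. Then $S$ receives at least $83+12$.

Case 2: only $v_4$ is high. The table gives at least 101. At most one request is paid, and the tolls total at most 3.

Case 3: exactly $v_3$ and $v_5$ are high. Allowing for a request at $v_1$, the table gives $89+\frac92(x+y)$. If $x+y=2$, then $v_4$ pays at most 6. If $x+y=1$, it pays at most $\frac32$. If $x+y=0$, then $S$ is poor; it receives a toll of 3, and $v_4$ pays nothing.

Case 4: only $v_3$ is high. The table gives $92+\frac{15}2+\frac92x+6y$. If $v_4v_5$ is on a light cycle, then so are the outer edges of $v_4$ and $v_5$. No tolls are paid, and (3) follows. In general, at most one request is paid, and the tolls total at most $\frac92$. So we may assume that a request is paid. Then no toll is paid to a needy subgraph, since the low vertices of the two subgraphs would form a connected set violating Lemma \ref{lem-request}(2). If a toll is paid to a poor subgraph, then $S$ is needy, and it receives at least $92+\frac{15}2-6-3+\frac32=92$. Otherwise it receives at least $92+\frac{15}2-6$.
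\end{proof}

\begin{claim}\label{claim-cycles}
The units, the plain vertices, the light cycles and the components of $L$ have nonnegative total final charge.
\end{claim}

\begin{proof}
Among these objects, only light cycles have negative charge, namely $-12$. We find 12 for each light cycle $C$, using no charge twice. If $C$ lies in a unit, this is provided by Claim \ref{claim-plain} or Claim \ref{claim-special}(2). Assume that it does not. Then $C$ has at least five vertices.

If all vertices of $C$ are plain, they hold at least 15. If some but not all are plain, then $C$ contains an outer edge with a plain end, and this end holds at least 12. So assume that every vertex of $C$ lies in a unit. If $C$ meets a special subgraph that contains no light cycle, then it uses two outer edges of that subgraph, and Claim \ref{claim-special}(1) provides 12.

Assume finally that each special subgraph met by $C$ contains a light cycle, and let $q$ be the number of these subgraphs. Since light cycles are disjoint, each of them is as in Claim \ref{claim-special}(3), up to reflection, and meets $C$ in the edge $v_4v_5$. Each non-special 3-face met by $C$ has exactly two low vertices.

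If $q=0$, then $C$ is a component of $L$, and this component holds 12. Let $q\ge1$. By Lemma \ref{lem-request}, the $q$ subgraphs pay at most one request in all. So, beyond the charge needed for their own light 3-faces, they hold at least
\[\tfrac{15}2q-6+\sum\left(\tfrac92x+6y\right).\]
This exceeds 12 if $q\ge3$. If $q=2$, then $C$ also meets a non-special 3-face. Hence an outer edge of one of the two subgraphs, at $v_4$ or $v_5$, lies between two large faces. That subgraph has $y=1$, and the amount is at least 15. If $q=1$, then the outer edges of $v_4$ and $v_5$ both lead to non-special 3-faces. So $x=y=1$, and the amount is at least 12.
\end{proof}

The low vertices of units end with 0. By Claims \ref{claim-high} and \ref{claim-cycles}, the total final charge exceeds $-240$. This contradiction proves Theorem \ref{thm479}.

\section{The length 7 cannot be omitted}

The following observation uses Havel's quasi-edge \cite{Havel}.

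\begin{proposition}\label{prop49}
There is a planar graph without cycles of length 4 or 9 that is not 3-colorable.
\end{proposition}

\begin{proof}
Let $Q$ consist of two triangles $a_1b_1c_1$ and $a_2b_2c_2$ and the five edges $c_1c_2$, $ua_1$, $ua_2$, $vb_1$, $vb_2$. It has eight vertices and no 4-cycle. It is planar with $u$ and $v$ on a common face, and these vertices are at distance 3. In a proper 3-coloring they have different colors, since otherwise $c_1$ and $c_2$ would both have their common color.

Form $Q'$ by replacing each of the five edges with a copy of $Q$, using $u$ and $v$ of the copy as the ends of the edge. The vertices $u$ and $v$ of $Q'$ still have different colors in every 3-coloring, and they are at distance 7. A cycle of $Q'$ is one of the two triangles, or lies in one copy of $Q$, or passes through at least three copies and both triangles. In the last case its length is at least 11. Replacing every edge of $K_4$ with a copy of $Q'$ gives the required graph.
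\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{BL} A. Bernshteyn and E. Lee, Weak degeneracy of graphs, J. Graph Theory 103 (2023) 607--634.
\bibitem{Bor} O. V. Borodin, Colorings of plane graphs: a survey, Discrete Math. 313 (2013) 517--539.
\bibitem{BGMR} O. V. Borodin, A. N. Glebov, M. Montassier and A. Raspaud, Planar graphs without 5- and 7-cycles and without adjacent triangles are 3-colorable, J. Combin. Theory Ser. B 99 (2009) 668--673.
\bibitem{BGRS} O. V. Borodin, A. N. Glebov, A. Raspaud and M. R. Salavatipour, Planar graphs without cycles of length from 4 to 7 are 3-colorable, J. Combin. Theory Ser. B 93 (2005) 303--311.
\bibitem{BKLY} O. V. Borodin, A. V. Kostochka, B. Lidick\'y and M. Yancey, Short proofs of coloring theorems on planar graphs, European J. Combin. 36 (2014) 314--321.
\bibitem{BMR} O. V. Borodin, M. Montassier and A. Raspaud, Planar graphs without adjacent cycles of length at most seven are 3-colorable, Discrete Math. 310 (2010) 167--173.
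\bibitem{BCKX} P. Bradshaw, I. Choi, A. Kostochka and J. Xu, A lower bound on the number of edges in DP-critical graphs. II. Four colors, arXiv:2410.01191.
\bibitem{CA} V. Cohen-Addad, M. Hebdige, D. Kr\'al', Z. Li and E. Salgado, Steinberg's conjecture is false, J. Combin. Theory Ser. B 122 (2017) 452--456.
\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, J. Combin. Theory Ser. B 129 (2018) 38--54.
\bibitem{Gallai} T. Gallai, Kritische Graphen I, Publ. Math. Inst. Hungar. Acad. Sci. 8 (1963) 165--192.
\bibitem{Havel} I. Havel, On a conjecture of B. Gr\"unbaum, J. Combin. Theory 7 (1969) 184--186.
\bibitem{JKZ} L. Jin, Y. Kang and X. Zhu, Planar graphs having no cycle of length 4, 6 or 8 are DP-3-colorable, arXiv:2412.19059.
\bibitem{KJZ} Y. Kang, L. Jin and X. Zhu, DP-3-colorability of planar graphs without cycles of length 4, 7 or 9, arXiv:2303.04657.
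\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, Combinatorica 34 (2014) 323--329.
\bibitem{Laman} G. Laman, On graphs and rigidity of plane skeletal structures, J. Engrg. Math. 4 (1970) 331--340.
\bibitem{LL} R. Liu and X. Li, Every planar graph without adjacent cycles of length at most 8 is 3-choosable, arXiv:1804.03976.
\bibitem{LLRYY} R. Liu, S. Loeb, M. Rolek, Y. Yin and G. Yu, DP-3-coloring of planar graphs without 4,9-cycles and two cycles from $\{5,6,7,8\}$, arXiv:1809.07445.
\bibitem{LWY} Z. Liu, T. Wang and X. Yang, Planar graphs without 4-, 7-, 9-cycles and 5-cycles normally adjacent to 3-cycles, arXiv:2502.18797.
\bibitem{MS} B. Moore and E. Smith-Roberge, A density bound for triangle-free 4-critical graphs, arXiv:2012.01503.
\bibitem{Voigt} M. Voigt, A non-3-choosable planar graph without cycles of length 4 and 5, Discrete Math. 307 (2007) 1013--1015.
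\end{thebibliography}

\end{document}
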